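\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collective diffusion across steps beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the hard--core lattice gas on a periodically stepped substrate,
for which Merikoski and Ying gave a mean--field solution. Without any
decoupling, we determine the collective diffusion coefficient across the
steps, up to absolute constant factors, for all terrace widths, coverages,
temperatures and barriers. We also derive its exact asymptotic form in two
regimes where mean field fails by an unbounded factor. At low coverage, the
terrace width at which the steps cease to dominate acquires a logarithmic
term. When the adatoms just fill the step edges, the exponential peak
predicted by mean field is replaced by a logarithmic one with a
closed--form amplitude, and the activation energy rises by up to half the
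edge binding energy.
\end{abstract}

\maketitle

Every real crystal surface has steps, where an adsorbate meets binding
energies and barriers different from those of the terraces \cite{Sch69}.
A measurement of collective diffusion usually averages over many steps
\cite{Ala02,Xia92}, so its interpretation requires the dependence of the
diffusion coefficient on their spacing. For a single adatom this dependence
is known exactly \cite{Nat93}. Merikoski and Ying \cite{Mer96} treated a
finite coverage of hard--core adatoms by a mean--field decoupling, found
agreement with simulations, and deduced a criterion for the crossover from
step to terrace control. Lateral interactions have been studied by
simulation and approximate theories \cite{Mas07}.

Mean field can fail, however, for hopping between inequivalent sites.
Richards found by simulation that it underestimates the activation energy
of a chain with alternating site energies \cite{Ric77}. Such effects have
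been traced to particle--hole recombination and computed from truncated
hierarchies of correlations \cite{Aga14,Shu19}. Short--ranged trial
functions give upper bounds on diffusion coefficients \cite{Ari17,Min18},
and flows give lower bounds \cite{Sha26}. We know of no matching bounds for
the stepped surface.

In this Letter, we prove such bounds over the whole parameter range of the
model of Ref.~\cite{Mer96}, and make them asymptotically exact in two
limits. The lower bounds come from an exact reduction to three defects. The
upper bounds use a trial function with correlations of all orders. We then
discuss the crossover criterion, the activation energy, and the case of CO
on Ni(110).

The adsorption sites $i=(x,y)$ form a square lattice and have occupations
$n_i=0,1$. The lower step edges are the rows $x\in L\mathbb{Z}$, with
$L\ge2$, and all other sites belong to terraces. Rates are measured in
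units of the terrace rate $\Gamma_0=e^{-E_0/kT}$. Jumps along an edge have
rate $g=e^{(E_0-E_2)/kT}$. An edge site $e$ is entered from its right
neighbor $e^+$ at rate $1$ (the fast contact), and from its left neighbor
$e^-$ at rate $\sigma=e^{-E_S/kT}$ (the slow contact). The reverse jumps
are slower by the factor $\epsilon=e^{-E_B/kT}$. We assume $E_S\ge0$ and
$E_B>0$.

In equilibrium the sites are independent. Their mean occupation $c_i$ is
$c_t=\rho$ on terraces and $c_e=1-v$ on edges. At total coverage $0<c<1$,
\begin{equation}
\rho v=\epsilon(1-\rho)(1-v),\qquad Lc=1-v+\nu ,
\label{eq:equil}
\end{equation}
where $\nu=(L-1)\rho$. We call an occupied terrace site an \emph{atom}, an
empty edge site a \emph{vacancy}, and either one a \emph{defect}. There are
$\delta=\nu+v$ defects per unit cell. We also write $\gamma=1+g$,
$\Delta=c_e-c_t$, $\chi_i=c_i(1-c_i)$ and $\kappa=\chi_e+(L-1)\chi_t$.
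The equilibrium flux $C_{ij}$ through a bond is $\chi_t$ on a terrace,
$g\chi_e$ along an edge, and $\rho v$ or $\sigma\rho v$ at the two contacts.

We start from the standard variational form of the Green--Kubo formula
\cite{Spo91}. With $a$ the lattice spacing across the steps, it reads
\begin{gather}
D_{xx}=\Gamma_0L^2a^2K/\kappa,\qquad K=\inf_F Q(H_0+F),\nonumber\\
Q(H)=\sum_{ij}C_{ij}\langle(\nabla_{ij}H)^2\rangle .
\label{eq:var}
\end{gather}
The sum runs over the bonds of one unit cell, and $\nabla_{ij}H$ is the
change of $H$ when a particle jumps from $i$ to $j$, regarded as a function
of the other occupations. Here $H_0=\sum_i\lfloor x/L\rfloor n_i$, and $F$
is the sum of all periodic translates of an arbitrary function of finitely
many occupations. Only differences of these sums occur. The result of
Ref.~\cite{Mer96} is
\begin{equation}
K_{\rm MF}=\frac{\rho v}{r_0},\qquad
r_0=\frac{(L-2)v}{1-\rho}+1+\frac1\sigma .
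\label{eq:mf}
\end{equation}

We shall prove four statements. First,
\begin{equation}
\max(\rho,v^2)\,K_{\rm MF}\le K\le K_{\rm MF}.
\label{eq:simple}
\end{equation}
Second, for all values of the parameters,
\begin{gather}
K\asymp\rho vM\ln\Bigl(1+\frac1{Mr}\Bigr),
\label{eq:uniform}\\
M=\gamma L\delta,\qquad r=r_0+\gamma^{-1/2}\ln\min(L,1/\rho).\nonumber
\end{gather}
Third, as $c\to0$ with $Lc\ge2$ and $g$ fixed,
\begin{equation}
K\simeq\frac{\rho v}{r_0+\ln(1/c)/(\pi\sqrt\gamma)},
\label{eq:dilute}
\end{equation}
uniformly in $L$, $\epsilon$ and $\sigma$. Fourth, as $\delta\to0$ with
$L$, $\sigma$ and $g$ fixed,
\begin{equation}
K=\nu v(\nu I_1+vI_2)
\bigl[\ln\delta^{-1}+O\bigl(\sqrt{\ln\delta^{-1}}\,\bigr)\bigr].
\label{eq:sharp}
\end{equation}
The amplitudes are $I_1=I(1,g)$ and $I_2=I(g,1)$, where
\begin{equation}
I(g_o,g_c)=\frac{2\pi\sqrt{g_o^2+2g_og_c}}{\vartheta(\pi-\vartheta)},
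\quad \cos\vartheta=\frac{g_c}{g_o+g_c}.
\label{eq:I}
\end{equation}
The sign $\simeq$ means that the ratio tends to one, $\lesssim$ denotes an
inequality up to a constant factor $C$, and $\asymp$ denotes such
inequalities in both directions. The constants are absolute, except in the
proofs of Eqs.~(\ref{eq:dilute}) and (\ref{eq:sharp}), where they may
depend on the parameters held fixed.

We begin by expanding $H=\sum_SH_S\prod_{i\in S}(n_i-c_i)$ over finite sets
of sites. With $\chi_S=\prod_{i\in S}\chi_i$, orthogonality gives
\begin{multline}
Q=\sum_{ij}C_{ij}\sum_{S\not\ni i,j}\chi_S\\
\times\bigl[H_{Sj}-H_{Si}+(c_j-c_i)H_{Sij}\bigr]^2 ,
\label{eq:chaos}
\end{multline}
where juxtaposition denotes union. This is the variational form of the
circuit of Ref.~\cite{Shu19}. The one--site coefficient $U=H_i$ depends
only on $x$ and increases by one per period. Along the $L$ bonds that cross
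a cell, the brackets with $S=\emptyset$ therefore add up to
$1+\Delta(H_{ee^-}-H_{ee^+})$, while $\sum C_{ij}^{-1}=1/K_{\rm MF}$. The
part $Q_0$ of $Q$ with $S=\emptyset$ thus obeys
\begin{equation}
Q_0\ge K_{\rm MF}\bigl[1+\Delta(H_{ee^-}-H_{ee^+})\bigr]^2,
\label{eq:Q0}
\end{equation}
with equality for the best $U$. Keeping only $U$ proves $K\le K_{\rm MF}$.
For diffusion along the steps one takes $H_0=\sum_iyn_i$. The brackets with
$S=\emptyset$ on the $y$ bonds then equal one for every $F$, and all other
brackets vanish at $F=0$. Hence $D_{yy}$ of Ref.~\cite{Mer96} is exact, as
in any gradient system \cite{Spo91}.

Next we include pairs, as was done for nearest neighbors in
Ref.~\cite{Min18}. Let $u(x,y)$, $x\ge1$, have finite support within
$x\le L-2$, with $u(1,0)=1$, and put
\begin{equation*}
{\cal D}(u)=\sum\bigl[(\nabla_xu)^2+\gamma(\nabla_yu)^2\bigr].
\end{equation*}
Set $H_{et}=\pm\tau u(|x_t-x_e|,y_t-y_e)$ for $t$ on the terrace to the
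right or left of $e$. The terms of Eq.~(\ref{eq:chaos}) with
$S\ne\emptyset$ sum to at most $2\tau^2\rho v{\cal D}'$, where
\begin{equation*}
{\cal D}'={\cal D}(u)+2\rho\sum_{x,y}u^2+v\sum_yu(1,y)^2 .
\end{equation*}
The last two terms come from the contacts. Adding
$Q_0=K_{\rm MF}(1-2\tau\Delta)^2$ and minimizing over $\tau$, we obtain
\begin{equation}
K\le\rho v/(r_0+2\Delta^2/{\cal D}').
\label{eq:pair}
\end{equation}
For $2\le w\le L-1$, the profile
$u_w=[1-\ln\sqrt{x^2+y^2/\gamma}/\ln w]_+$ has
\begin{equation}
{\cal D}'=\frac{\pi\sqrt\gamma}{\ln w}
\Bigl[1+O\Bigl(\frac{1+\rho w^2+vw}{\ln w}\Bigr)\Bigr],
\label{eq:profile}
\end{equation}
by comparison of the sums with integrals over a half plane. It follows that
\begin{equation}
K\lesssim\rho v/r .
\label{eq:upperr}
\end{equation}
Indeed, if $r\le2r_0$ this follows from $K\le K_{\rm MF}$. Otherwise
$\ln\min(L,1/\rho)>2$ and $v<\ln L/(L-2)$, so $\Delta>1/2$. The choice
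$w=\min(L,1/\rho)^{1/2}$ then has $\rho w^2+vw\lesssim1$ and gives
${\cal D}'\lesssim1/r$.

The lower bounds use an estimate for a function $\phi$ with mean $\bar\phi$
on a rectangle of $w\times J$ sites. At any site $i$,
\begin{gather}
(\phi_i-\bar\phi)^2\le G\,{\cal D}(\phi),\nonumber\\
G\lesssim\frac wJ+\frac J{\gamma w}+\frac{1+\ln w}{\sqrt\gamma}.
\label{eq:rect}
\end{gather}
Here $G$ is the sum, over the nonconstant cosine modes, of the squared mode
at $i$ divided by its eigenvalue. The squared modes are at most $4/(wJ)$
and the eigenvalues are at least $4(j^2/w^2+\gamma l^2/J^2)$. The modes
with $l=0$, those with $j=0$, and the rest give the three terms. If
$J=2w+1$ and $i$ is the midpoint of the side $x=1$, the same sum gives
$G=\ln w/(\pi\sqrt\gamma)+O(1)$ at fixed $\gamma$.

We can now prove Eq.~(\ref{eq:dilute}). Since $Lc\ge2$, we have
$c/2\le\rho\le c$ and $L\ge1/\rho$. Put $\lambda=\ln(1/\rho)$ and
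$r_1=r_0+\lambda/(\pi\sqrt\gamma)$. If $v>\sqrt\rho$, then $r_1\simeq r_0$
and the upper bound is that of mean field. Otherwise it follows from
Eqs.~(\ref{eq:pair}) and (\ref{eq:profile}) with $w=\rho^{-1/2}$.

For the lower bound take any $H$, and let
$w=\lfloor\lambda/\sqrt\rho\rfloor$. Let $V_\pm$ be the $w\times(2w+1)$
terrace rectangles with $e^\pm$ at the middle of one side, and put
$\phi_\pm(t)=H_{et}$ on $V_\pm$. The quantities $Q_0$,
$\chi_e\chi_t{\cal D}(\phi_+)$ and $\chi_e\chi_t{\cal D}(\phi_-)$ are
disjoint parts of Eq.~(\ref{eq:chaos}). Since
$\Delta^2\le(1-\rho)(1-v)$, Eqs.~(\ref{eq:Q0}) and (\ref{eq:rect}) and the
Cauchy--Schwarz inequality give
\begin{equation}
1\le\sqrt{Q(r_0+2G)/(\rho v)}+|\bar\phi_+-\bar\phi_-| .
\label{eq:close}
\end{equation}
To bound the last term, define $\zeta(t',t)=H_{t't}-\Delta H_{t'et}$ on
$V_-\times V_+$. The bracket of the slow contact with $S=\{t\}$ is
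$\phi_+(t)-\zeta(e^-,t)$. Its squares therefore sum to
$O(Q/(\sigma\rho^2v))$. The differences of $\zeta$ in $t'$ are combinations
of the terrace brackets with $S=\{t\}$, each used at most $2w+1$ times, and
with $S=\{e,t\}$, each used once. As $\Delta^2/\chi_e\le1/v$, their squares
sum to $O(Q(w+1/v)/\rho^2)$. Applying Eq.~(\ref{eq:rect}) in $t'$ and
averaging over $t$, we find
\begin{equation*}
(\bar\phi_+-\bar\zeta)^2\lesssim\frac{Q}{\rho v}\,
\frac{\sigma^{-1}+\lambda(1+vw)}{\rho w^2}
\lesssim\frac{Qr_1}{\rho v\lambda^2},
\end{equation*}
because $\lambda w\lesssim L$. The fast contact gives the same bound for
$\bar\phi_--\bar\zeta$. Since $r_0+2G\simeq r_1$, Eq.~(\ref{eq:close})
yields $Q\ge[1-o(1)]\rho v/r_1$. This proves Eq.~(\ref{eq:dilute}).

The other lower bounds follow from a reduction to a few defects. For a
finite set $P$, let $\langle\cdot\rangle_P$ be the product average in which
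the terrace sites of $P$ have density $c_e$ and its edge sites have density
$c_t$. We regard $P$ as a configuration of defects and define
\begin{equation*}
h(P)=(\langle H\rangle_P-\langle H\rangle)/\Delta .
\end{equation*}
A single atom has $h=U$ and a single vacancy has $h=-U$. A hop of a defect,
or the annihilation of an atom and a vacancy at a contact, interchanges the
densities $c_e$ and $c_t$ on a bond $ij$. Such a move therefore changes $h$
by exactly $\pm\langle f_S\nabla_{ij}H\rangle$. Here $S$ is the set of the
other defects, which we call spectators, and $f_S=\prod_{i\in S}f_i$ is the
density of $\langle\cdot\rangle_S$ relative to equilibrium. Put
$\omega_i=\rho$ on terraces and $\omega_i=v$ on edges. Then
$\langle f_i\rangle=1$ and $\langle f_i^2\rangle\le1/\omega_i$. On a
terrace, for example,
$\rho\langle f_i^2\rangle=c_e^2+\rho v^2/(1-\rho)\le c_e+v=1$.

An atom can be carried from $e^+$ to $e^-$ by creating a pair at the slow
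contact and annihilating one at the fast contact. Together with $L-2$
terrace hops, this changes $h$ by one, with at most one spectator atom in
each move. Cauchy--Schwarz gives $Q\ge\rho K_{\rm MF}$. Likewise, a vacancy
is carried to the neighboring edge by creating a pair there and moving the
new atom across the terrace. There are at most two spectator vacancies, so
$Q\ge v^2K_{\rm MF}$. This proves Eq.~(\ref{eq:simple}).

To use many spectator positions at once, let $S$ run over the one--element
subsets, or over the two--element subsets, of a region with
$\sum\omega_i\le m$. For any function $Z$,
\begin{equation}
\sum_S\omega_S\langle f_SZ\rangle^2\le(1+m)^2\langle Z^2\rangle ,
\label{eq:gram}
\end{equation}
where $\omega_S=\prod_{i\in S}\omega_i$. This is the Schur test for the
Gram matrix of the vectors $\sqrt{\omega_S}f_S$, with test vector
$\sqrt{\omega_S}$. It applies because
$\langle f_Sf_{S'}\rangle\le1/\omega_{S\cap S'}$ and
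$\sum_{S'}\omega_{S'}/\omega_{S\cap S'}\le(1+m)^2$.

Consider triples of two types. Type 1 is a central vacancy with one atom on
each adjacent terrace, within $w$ sites of the edge row. Type 2 is a
central atom with one vacancy on each adjacent edge. Let $y_-$ and $y_+$ be
the $y$ offsets of the left and right outer defects from the central one,
restricted to a finite window. Let ${\cal E}_1$ and ${\cal E}_2$ be the
sums of the squared increments of $h$ over the moves of these triples,
modulo translations. Atom hops have weight $1$, vacancy hops $g$, and
annihilations $1$ or $\sigma$. If the spectators of each bond lie in a
region of weight $m$, Eq.~(\ref{eq:gram}) gives
\begin{equation}
Q\ge\frac{(1-\rho)(1-v)}{(1+m)^2}
\bigl(\rho^2v\,{\cal E}_1+\rho v^2{\cal E}_2\bigr).
\label{eq:three}
\end{equation}
Either type may be omitted. The two possible annihilations leave single
defects whose values of $h$ differ by an amount $\Theta$. For type 2,
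$\Theta=1$. For type 1 we average the surviving atom over its $w$ values of
$x$. Then $1-\Theta$ is an average of differences of $U$ within a terrace,
so
\begin{equation}
(1-\Theta)^2\le Q/K_{\rm MF}.
\label{eq:theta}
\end{equation}

We now prove the lower bound in Eq.~(\ref{eq:uniform}), whose right side is
at most $\rho v/r$. By Eqs.~(\ref{eq:simple}) and (\ref{eq:theta}) we may
assume $\rho,v\le1/2$ and $\Theta\ge1/2$. If $v\ge\nu$, we use type 2 and
set $w=L-1$ and $\beta=v$. If $v<\nu$, we use type 1 and set
\begin{equation*}
w=\min\bigl(L-1,\lceil\max(\rho^{-1/2},v/\rho)\rceil\bigr),\quad
\beta=\rho w .
\end{equation*}
In both cases $v\lesssim\beta\lesssim1$, $\beta w\lesssim r$ and
$(1+\ln w)/\sqrt\gamma\lesssim r$. The window
$|y_\pm|<J_0=\lceil1/\beta\rceil$ has $m\lesssim1$.

For each $0\le d<J_0$, join the two axes of the $(y_-,y_+)$ plane by hops
of the faster species, whose rate is at least $\gamma/2$. If this is the
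central defect, take the path $(0,d),(-1,d-1),\ldots,(-d,0)$. Otherwise
take the staircase $(0,d),(1,d),(1,d-1),\ldots,(d,0)$. No point lies on
more than two paths. The $x$ coordinate of an atom and the position on the
path span a $w\times J$ rectangle with $J\asymp d+1$. For type 2 the
annihilations occur at opposite corners, so by Eq.~(\ref{eq:rect}) the path
contributes at least $1/[C(G+\sigma^{-1})]$ to ${\cal E}_2$. For type 1,
apply Eq.~(\ref{eq:rect}) to each atom in turn and average over the $x$
coordinate of the other. This compares both end values with the same mean
of $h$ and gains a factor $w$. In either case,
\begin{equation*}
Q\gtrsim\rho v\beta\sum_{J=1}^{J_0}
\Bigl(r+\frac wJ+\frac J{\gamma w}\Bigr)^{-1}.
\end{equation*}
For $J\ge\min(w,J_0/2)$ we have $w/J\lesssim r$. Summing over this range
gives $Q\gtrsim\rho vM'\ln[1+1/(M'r)]$ with $M'=\gamma w\beta$. If $w=L-1$,
then $M'\asymp M$. Otherwise $M'\ge1$ and $Q\gtrsim\rho v/r$. This proves
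the lower bound.

For the lower bound in Eq.~(\ref{eq:sharp}) we keep both types, with
$w=L-1$ and $|y_\pm|\le\Lambda$, where
\begin{equation}
\delta\Lambda=(\ln\delta^{-1})^{-1/2}.
\label{eq:Lambda}
\end{equation}
Then $m=O(\delta\Lambda)$. We may assume
$Q\lesssim\nu v\delta\ln\delta^{-1}$, so that
$(1-\Theta)^2\lesssim\delta\ln\delta^{-1}$. Let $\bar h(y_-,y_+)$ be the
average of $h$ over the $x$ coordinates of the atoms. By convexity,
${\cal E}_1\ge w^2{\cal W}(\bar h)$ and ${\cal E}_2\ge w{\cal W}(\bar h)$,
where
\begin{equation*}
{\cal W}(\bar h)=\sum\bigl[g_o(\nabla_-\bar h)^2+g_o(\nabla_+\bar h)^2
+g_c(\nabla_{+-}\bar h)^2\bigr].
\end{equation*}
The three differences are taken along $(1,0)$, $(0,1)$ and $(1,1)$. The
rates of the outer and central defects are $(g_o,g_c)=(1,g)$ for type 1 and
$(g,1)$ for type 2. On the two axes, $\bar h$ is connected by $x$ hops and
annihilations to two constants that differ by $\Theta$. The squared
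deviations from these constants therefore sum to $O({\cal E})$.

Interpolate $\bar h$ linearly on the triangles formed by the three
directions. Then ${\cal W}$ is at least the corresponding Dirichlet
integral. As in the problem of three walkers on a line \cite{Fis88}, a
linear change of variables makes this integral isotropic, with prefactor
$\sqrt{g_o^2+2g_og_c}$. The quadrants become wedges of opening
$\vartheta'$, equal to $\pi-\vartheta$ for $y_-y_+>0$ and to $\vartheta$
otherwise. Let $\alpha$ be the polar angle. On the arc of radius $s$,
\begin{equation*}
\int(\partial_\alpha\bar h)^2d\alpha\ge[\Theta-\eta(s)]^2/\vartheta',
\end{equation*}
where the boundary error obeys $\int\eta^2ds=O({\cal E})$. Integrate with
$ds/s$ from $1$ to $\Lambda/C$ and sum over the four wedges. This gives
\begin{equation*}
{\cal W}\ge I\Theta^2\ln\Lambda-O(1+\sqrt{\cal E}).
\end{equation*}
Hence ${\cal E}_1/w^2$ and ${\cal E}_2/w$ are at least
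$I\ln\Lambda-O(\sqrt{\ln\Lambda})$, with $I=I_1$ and $I_2$ respectively.
Equation~(\ref{eq:three}) now gives the lower bound in
Eq.~(\ref{eq:sharp}).

The matching upper bounds require an $H$ that is almost unchanged by pair
creation, whatever other defects are present. Fix an integer $B\ge1$, an
offset $0\le y_0<B$ and a range $\ell\ge4$. Of each defect we record only
its kind, its cell $X=\lfloor x/L\rfloor$ and its block
$Y=\lfloor(y+y_0)/B\rfloor$. From now on a \emph{pair} $p$ is an atom in a
cell $X$ together with a vacancy in cell $X+\theta_p$, where $\theta_p=0$
or $1$. Removing it increases $H_0$ by $\theta_p$. Let $d_p$ be one plus
the distance between their blocks, and put
\begin{equation*}
A_p=\Bigl(\frac1{d_p}-\frac1\ell\Bigr)_+,\qquad
W_p=A_p\prod_q\psi_{pq}(A_q/A_p).
\end{equation*}
The product is over the pairs $q$ that share a defect with $p$ and have
$\theta_q\ne\theta_p$, and $W_p=0$ if $A_p=0$. For Eq.~(\ref{eq:uniform})
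we take $\psi=1$. For Eq.~(\ref{eq:sharp}) we take
\begin{equation}
\psi_{pq}(z)=\frac{\sin\alpha}{\alpha},\qquad
\alpha=\arg(1+ze^{i\vartheta'}),
\label{eq:psi}
\end{equation}
where $\vartheta'$ is the wedge opening of the triple $p\cup q$. In both
cases $\psi(0)=1$, $1/C\le\psi\le1$ and $|\psi'(z)|\le C/(1+z)$.

For a finite collection $\xi$ of $N$ defects, define recursively
\begin{equation}
\Phi(\xi)=\sum_p\frac{W_p}{Z}\bigl[\theta_p+\Phi(\xi-p)\bigr],
\label{eq:Phi}
\end{equation}
with $Z=1/\ell+\sum_pW_p$, and $\Phi=0$ if there are no pairs. This is the
mean total of $\theta_p$ when pairs are removed at rates $W_p$ until an
independent clock of rate $1/\ell$ rings. Therefore $0\le\Phi\le N$, and
$\Phi$ is additive over groups of defects not joined by a pair with
$A_p>0$.

Let $d_*$ be the second smallest $d_p$, or $\ell$ if that is smaller or
there is no second pair. We claim that
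\begin{subequations}\label{eq:lip}
\begin{align}
|\Phi(\xi)-\theta_p-\Phi(\xi-p)|&\le C^N/d_*,\label{eq:lipa}\\
|\Phi(\xi')-\Phi(\xi)|&\le C^N/d_*,\label{eq:lipb}
\end{align}
\end{subequations}
if $d_p\le2$, and if $\xi'$ is obtained by moving one defect by one block.
Both are trivial for $d_*\le4$. Otherwise let $p$ be the closest pair and
put $A_*=1/\ell+A_p$. Then $Z\ge C^{-N}A_*$, whereas $1/\ell$ and all
$W_q$ with $q\ne p$ are at most $1/d_*$. If $d_p\le2$, it follows that
$1-W_p/Z\le C^N/d_*$, which proves Eq.~(\ref{eq:lipa}).

If the moving defect belongs to a pair with zero offset before or after the
move, Eq.~(\ref{eq:lipb}) follows by applying Eq.~(\ref{eq:lipa}) at both
ends. If not, we move the defect continuously. No $\vartheta'$ changes, and
$|\dot A_q|\le(1/\ell+A_q)^2$. The bound on $\psi'$ gives
$|\partial W_q/\partial A_{q'}|\le CN$ in general, and
$|\partial W_q/\partial A_p|\le C/(d_*A_*)$ for $q\ne p$. Consequently
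\begin{equation*}
|\dot Z|\le C^NA_*^2,\qquad |\dot W_q|\le C^NA_*/d_*\quad(q\ne p).
\end{equation*}
So $1/(\ell Z)$ and the $W_q/Z$ with $q\ne p$ have derivatives at most
$C^N/d_*$. The same holds for $W_p/Z$, since these numbers sum to one.
Removing a pair cannot decrease $d_*$, so Eq.~(\ref{eq:lipb}) follows from
Eq.~(\ref{eq:Phi}) by induction on $N$.

Before evaluating $\Phi$, we cancel atoms against vacancies in the same
cell and block. If $d_*>4$ there is at most one such cancellation, so by
Eq.~(\ref{eq:lipa}) the bounds (\ref{eq:lip}) remain valid. Link the two
defects of a pair if their $y$ separation is at most $\Lambda=2B\ell$. Let
$F$ be the sum of $\Phi$ over the resulting clusters, averaged over $y_0$
\cite{Local}. Then $H=H_0+F$ is exactly invariant under $x$ hops of atoms
and under annihilation at fast contacts.

For a cluster with $N\ge2$, let $R-B$ be the second smallest $y$ separation
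of its pairs, or $\Lambda$ if $N=2$. Then $Bd_*\gtrsim R$. A $y$ hop
changes the block for only one offset in $B$, so it changes $H$ by at most
$C^N/R$. For a pair $p$ with $\theta_p=1$, let $\Omega_p$ be the value of
$H$ with $p$ minus its value without $p$. If the $y$ separation of $p$ is
at most $B$, then $|\Omega_p|\le C^NB/R$.

We average these bounds for $\delta\Lambda$ below a small constant. A
cluster with $N\ge3$ has a spanning tree that contains any two prescribed
links, and there are at most $C^N$ shapes of such marked trees. The first
marked link carries a weight $O(\nu v)$ per $y$ offset. Each further link
adds a defect, of weight $O(\delta)$ per offset, so each unmarked link
gives a factor $C\delta\Lambda$. Mark the two shortest links, and use
$\sum_{|y|\le|y'|\le\Lambda}(B+|y'|)^{-2}\lesssim\ln\ell$. The mean sum of
$C^N/R^2$ over clusters, per unit cell, is then at most a constant times
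\begin{equation}
\frac{\nu v}{\Lambda}
+\nu v\delta\ln\ell\sum_{N\ge3}(C\delta\Lambda)^{N-3},
\label{eq:count}
\end{equation}
where the first term comes from $N=2$. Now condition on a given link $p$,
and mark $p$ and the shortest other link. The same count gives
\begin{subequations}\label{eq:cond}
\begin{align}
\langle C^NB^2/R^2\rangle_p&\lesssim(B/\Lambda)^2+\delta B,
\label{eq:conda}\\
\langle C^N{\bf 1}_s\rangle_p&\lesssim\delta s ,
\label{eq:condb}
\end{align}
\end{subequations}
where ${\bf 1}_s$ indicates that the cluster contains another pair with $y$
separation at most $s$, and $1\le s\le\Lambda$. The $y$ hops thus
contribute to $Q$ at most $C\gamma$ times Eq.~(\ref{eq:count}). The slow
contacts contribute at most $\sigma\rho v$ times Eq.~(\ref{eq:conda}).

To finish the proof of Eq.~(\ref{eq:uniform}) we may assume that $Mr$ is
below a small constant, since otherwise Eq.~(\ref{eq:upperr}) suffices.
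Take $B=\lceil\gamma Lr\rceil$ and $\delta\Lambda$ equal to a small
constant, so that $\ell\asymp1/(Mr)$. We obtain
\begin{equation*}
Q\lesssim\rho vM(\ln\ell+\sigma r).
\end{equation*}
If $r\le2r_0$, then $\sigma r\lesssim1$ because $Lv\le M$, and we are done.
Otherwise, since $L\rho\le M<1$, the profile $u=u_w$ with $w=\sqrt L$ has
${\cal D}(u)\lesssim1/r$. We replace $H$ by
\begin{equation*}
H'=H-\sum_{p:\,\theta_p=1}u(p)\,\Omega_p ,
\end{equation*}
where $u$ is evaluated at the position of the atom relative to the vacancy.
In a hop, the terms $u\nabla\Omega_p$ obey the same bounds as $\nabla H$.
The terms $\Omega_p\nabla u$ contribute
$O(\rho v{\cal D}(u)\delta B)=O(\rho vM)$, by Eq.~(\ref{eq:conda}). Since
$u(1,0)=1$, an annihilation at either contact leaves $H'$ unchanged unless
the cluster contains another pair with $y$ separation at most
$\sqrt{\gamma L}$. By Eq.~(\ref{eq:condb}), the contacts contribute
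$O(\rho v\delta\sqrt{\gamma L})=O(\rho vM)$. Thus
$Q(H')\lesssim\rho vM\ln\ell$, which completes the proof of
Eq.~(\ref{eq:uniform}).

For Eq.~(\ref{eq:sharp}) we use $H$ with $B=1$ and with $\Lambda$ from
Eq.~(\ref{eq:Lambda}). By Eqs.~(\ref{eq:count}) and (\ref{eq:conda}), the
contacts and all clusters with $N\ne3$ contribute
$O(\nu v\delta\sqrt{\ln\delta^{-1}})$. A triple whose two pairs have equal
$\theta$ has $\Phi=\theta[1-1/(\ell Z)]$. Its increments are $O(1/\ell)$,
so these triples contribute $O(\nu v\delta)$.

The remaining triples are those of types 1 and 2. Let $p$ be the pair with
$\theta_p=1$, let $q$ be the other one, and put $z=A_q/A_p$. The sine rule
gives $z=\sin\alpha/\sin(\vartheta'-\alpha)$, so Eq.~(\ref{eq:psi}) yields
\begin{equation*}
\Phi=\frac{W_p}{Z}
=\Bigl(1-\frac\alpha{\vartheta'}\Bigr)\Bigl(1-\frac1{\ell Z}\Bigr).
\end{equation*}
If $1/A_p$ and $1/A_q$ were exactly the absolute $y$ offsets, $\alpha$
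would be the polar angle in the wedge. In fact $1/A=d/(1-d/\ell)$ with
$d=1+|y|$. Put $s=1+\max|y_\pm|$. For $s\le\ell/2$, the increments of
$\Phi$ therefore equal the derivatives of the angular function up to
$O(s^{-2}+\ell^{-1})$. The exceptions are hops that touch an axis, where
the increments are $O(1/s)$ by Eq.~(\ref{eq:lipb}). For $s>\ell/2$ they are
$O(1/\ell)$. Summation gives ${\cal W}(\Phi)\le I\ln\ell+O(1)$. The two
types have weights at most $\nu^2v$ and $\nu v^2$, which completes the
proof of Eq.~(\ref{eq:sharp}).

We now turn to the crossover. For $Lc\ge2$ and $\epsilon\le c$, we have
$M\ge1$, $v/(1-\rho)\asymp\epsilon/c$ and $\kappa\asymp L\chi_t$.
Equation~(\ref{eq:uniform}) becomes
\begin{gather}
D_{xx}\asymp\Gamma_0a^2\,\frac{L}{L+L_\times},\label{eq:cross}\\
L_\times=c\,e^{E_B/kT}
\Bigl[1+e^{E_S/kT}+\frac{\ln(1/c)}{\pi\sqrt{1+g}}\Bigr].\nonumber
\end{gather}
By Eq.~(\ref{eq:dilute}), this is an asymptotic equality at fixed $g$ when
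$c$, $1/(Lc)$ and $\epsilon/c$ tend to zero. The first two terms are those
of Ref.~\cite{Mer96}. The third arises because an atom that leaves the edge
tends to fall back into its own vacancy before another atom arrives. Steps
therefore matter on wider terraces than mean field predicts, and diffusion
across the steps depends on the mobility along them.

The discrepancy is greater near $c=1/L$. Here $\nu-v=Lc-1$, and at low
temperature $\nu v\simeq(L-1)\epsilon$ and $\kappa\simeq\delta$. Mean field
gives a peak $D_{xx}/\Gamma_0\propto\epsilon/\delta$, whose height is of
order $e^{-E_B/2kT}$. Equation~(\ref{eq:sharp}) shows that the true peak is
only of order $\epsilon\ln\delta^{-1}$. At $c=1/L$, with $L$, $\sigma$ and
$g$ fixed,
\begin{equation}
D_{xx}\simeq\frac{I_1+I_2}{4}\,L^2(L-1)\,\Gamma_0a^2\,
\frac{E_B}{kT}\,e^{-E_B/kT}.
\label{eq:peak}
\end{equation}
For equal terrace and edge mobilities, $I_1=I_2=9\sqrt3/\pi$. The power
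$K\sim\epsilon^{3/2}$ behind this result is the one found numerically for
chains \cite{Ric77,Shu19}. The logarithm is related to the marginal
character of three--body encounters on a line \cite{Kra94}.

If instead $T\to0$ with all energies and $L$ fixed, Eq.~(\ref{eq:uniform})
gives the activation energy of $D_{xx}$ at every coverage. It equals
$E_0+E_S+E_B$ for $c\ne1/L$, while at $c=1/L$ it is
\begin{equation}
\max\bigl\{E_0+E_S+\tfrac12E_B,\ \min(E_0,E_2)+E_B\bigr\}.
\label{eq:act}
\end{equation}
Mean field gives only the first entry. The simulations of
Ref.~\cite{Mer96} used $E_S=E_B=E_0-E_2$, for which this entry is the
larger one, so they did not probe the regime where it fails.

For CO on Ni(110) along (001) \cite{Xia92}, Ref.~\cite{Mer96} used $L=170$,
$c=0.5$, $E_S=0$ and $E_B=119$ meV. Then $\rho\ge84/169$, and
Eq.~(\ref{eq:simple}) places $D_{xx}$ between $0.497$ and $1$ times its
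mean--field value. The mean Arrhenius slope between 100 and 200 K can thus
differ from the mean--field slope by at most about 12 meV. The latter
exceeds $E_0$ by about 116 meV. Within this model, the conclusion of
Ref.~\cite{Mer96} that the steps strongly affect the measured barrier holds
without any decoupling.

In summary, we have determined collective diffusion across steps up to
absolute constants for the whole hard--core model, and exactly in the
dilute and commensurate limits. Mean field is accurate to a constant factor
precisely when $Mr$ is not small and $r$ is comparable to $r_0$. We have
not evaluated the constants in Eq.~(\ref{eq:uniform}), and the two limits
are approached only logarithmically. Our proofs use the independence of the
sites in equilibrium, so lateral interactions beyond site exclusion require
further work.

\begin{thebibliography}{99}
\bibitem{Local}
For small $\delta\Lambda$, the tree count leading to Eq.~(\ref{eq:count})
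shows that cluster sizes have exponential tails. Omitting the clusters with
more than $N_0$ defects makes $F$ a sum of translates of a local function,
as Eq.~(\ref{eq:var}) requires. Since the contribution of a cluster is
bounded by a power of its size, the resulting change of $Q$ vanishes as
$N_0\to\infty$. The same applies to $H'$.
\end{thebibliography}

\end{document}
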